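\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{genass}[lem]{General Assumption}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Lt}{\mathsf L^2}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sB}{\mathscr B}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title[Sharp Low Frequency Asymptotics for Maxwell's Equations]
{Sharp Low Frequency Asymptotics for Time-Harmonic Maxwell's Equations
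in Exterior Weak Lipschitz Domains with Rough and Slowly Decaying Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q60, 78A25, 78A30}

\begin{document}

\begin{abstract}
We expand the time-harmonic Maxwell solution operator of a 3D exterior domain
with mixed boundary conditions at frequency zero, in weighted operator norms.
The static limit holds for bounded measurable coefficients approaching constants
like $r^{-\kappa}$ with $\kappa>1$, and for every $\kappa>0$ if their gradients
decay like $r^{-1-\kappa}$. Both thresholds are optimal. For $\kappa>1$ the
expansion continues to every order below $\kappa+2$, and in general not beyond
$\kappa+2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An electro-magnetic field $u=(E,H)$ of frequency $\om$, driven by sources
$f=(F,G)$ in a medium with permittivity $\eps$ and permeability $\mu$, obeys
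\begin{equation}\label{max}
(M+i\om\La)u=f\quad\text{in }\Omega,\qquad
M=\begin{pmatrix}0&-\rot\\ \rot&0\end{pmatrix},\qquad
\La=\begin{pmatrix}\eps&0\\0&\mu\end{pmatrix}.
\end{equation}
For us $\Omega\subset\R^3$ is an exterior weak Lipschitz domain whose boundary
consists of two parts, with
\begin{equation}\label{bc}
n\times E=0\ \text{ on }\Gamma_1,\qquad n\times H=0\ \text{ on }\Gamma_2.
\end{equation}
For real $\om$ the Silver--M\"uller radiation condition is added. The solution
operator $\cL_\om:f\mapsto u$ acts naturally from the weighted space $\Lt_s$ to
$\Lt_t$, where $s,-t>1/2$. Its behaviour as $\om\to0$ depends on how fast $\La$
approaches a constant isotropic medium $\La_0$ as $r=|x|\to\infty$. One calls
$\La$ \emph{$\kappa$-decaying} if $\La-\La_0=O(r^{-\kappa})$, and
\emph{$\kappa$-$C^1$-decaying} if moreover $\La$ is $C^1$ outside a ball with
$\nabla\La=O(r^{-1-\kappa})$.

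A Hilbert space treatment of the low frequency limit was given by Picard
\cite{Pic}. For compactly supported perturbations, expansions were obtained by
Ammari and N\'ed\'elec \cite{AN} and, for the Laplacian on forms, by Strohmaier
and Waters \cite{SW}. Pauly \cite{P06,P08} treated perturbations of unbounded
support outside a perfect conductor, following the work of Weck and Witsch
\cite{WW} on the Helmholtz equation. In three dimensions the Main Theorem of
\cite{P08} expands $\cL_\om$ with remainder $O(|\om|^\nu)$, $\nu=1,2,\dots$, for
$s,-t>\nu+1/2$ and $\kappa$-$C^1$-decaying media with $\kappa>s-t>2\nu+1$.
For mixed boundary conditions, Osterbrink and Pauly proved a Fredholm alternative
for $\kappa$-decaying media with $\kappa>1$ \cite{OP19}. In \cite{OP} they showed
that time-harmonic solutions converge to static ones, provided $\La$ is
$\kappa$-$C^1$-decaying with $\kappa>2$, $1/2<s<3/2$ and $t<s-2$. Decay of order
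greater than two is also assumed in the resolvent estimates of D'Ancona and
Schnaubelt \cite{DS} for isotropic $C^2$ media in $\R^3$.

In this paper we admit the sum of a bounded measurable perturbation with decay of
any order $>1$ and a $C^1$ perturbation with decay of any order $>0$. Our main
result, Theorem \ref{main}, is the expansion
\begin{equation}\label{exp}
\Big\|\cL_\om-\sum_{-1\le j<\nu}\om^j\cL^{(j)}\Big\|_{\Lt_s\to\Lt_t}\le c|\om|^\nu
\end{equation}
for small $\om\ne0$ with $\im\om\ge0$, whenever
\begin{equation}\label{range}
s,-t>\tfrac12,\qquad 0<\nu\le s-t-1,\qquad
\nu<\min\{s+\tfrac12,\ \tfrac12-t,\ \nu_*\}.
\end{equation}
Here $\nu_*=\kappa+2$ for $\kappa$-decaying media with $\kappa>1$, and $\nu_*=2$
for the other admitted media. This compares with earlier work as follows.
\begin{itemize}
\item The main theorem of \cite{OP} holds for $\kappa>0$ instead of $\kappa>2$,
and for $\kappa>1$ without any differentiability. The convergence takes place for
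all $t<-1/2$ (Theorem \ref{limit}).
\item The remainder $O(|\om|^\nu)$ requires only $\kappa>\max\{1,\nu-2\}$, in
place of $\kappa>2\nu+1$ in \cite{P08}. The coefficients need no derivative, the
weights are smaller, and the boundary conditions may be mixed.
\item The thresholds $\kappa>0$ and $\kappa>1$ are optimal, and none of the
exponents $s-t-1$, $s+\frac12$, $\frac12-t$, $\kappa+2$ can be increased
(Theorem \ref{sharp}).
\end{itemize}
We do not decide the endpoint cases of \eqref{range}, nor the orders
$2\le\nu\le\kappa+2$ for $C^1$ media with $\kappa\le1$. The first three
coefficients in \eqref{exp} are those of the Neumann series known from bounded
domains. The others are given by a recursion; unlike \cite{P08}, we do not
express them through growing static fields.

There are two obstacles. For rough media, $\dv\La u$ gives no control of $\dv u$,
so the reduction to the whole space used in \cite{OP} is not available. For
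$\kappa\le1$, the term $(\La-\La_0)u$ decays too slowly to be treated as a source.
In Section \ref{static} we remove the first obstacle by weighted bounds for the
Helmholtz projection. In Section \ref{harmonic} we remove the second by a
multiplier argument based on the Maxwell stress tensor. Section \ref{low} derives
the expansion, and the Appendix contains the counterexamples.

Several ideas are borrowed. The multipliers are of Morawetz type (see \cite{CMS}
for Maxwell's equations), and growing multipliers give the radiation condition in
the spirit of \cite{IS,DR}. Hardy inequalities, weights on the scale $1/|\om|$ and
the resolvent at $i|\om|$ are familiar tools for long range scalar operators
\cite{BH,BR,Ro}. Lemma \ref{ident} is a Maxwell version of Vodev's resolvent
identity \cite{Vo}, which Christiansen and Datchev \cite{CD} use for low energy
expansions. For smooth scalar wave operators, the link between decay of the
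coefficients and regularity of the resolvent at zero is studied in \cite{MW}.

\section{Preliminaries}

Let $\xi=x/r$, $\rho=(1+r^2)^{1/2}$ and $\|u\|_s=\|\rho^su\|$, where $\|\cdot\|$
and $\scp\cdot\cdot$ belong to $\Lt(\Omega)$ or $\Lt(\R^3)$. The corresponding
space is $\Lt_s$, and $\Lt_{<s}=\bigcap_{t<s}\Lt_t$,
$\Lt_{>s}=\bigcup_{t>s}\Lt_t$. On pairs, $\nabla$ and $\dv$ act componentwise.
Constants $c$ never depend on the frequency or on the fields.

\begin{defi}
Let $\eps,\mu$ be real symmetric, bounded, measurable and uniformly positive
definite matrix fields, and let $\La_0=\operatorname{diag}(\eps_0,\mu_0)$ with
numbers $\eps_0,\mu_0>0$. We call $\La$ \emph{admissible} if, outside a ball,
$\La=\La_0+L+S$ with real symmetric block diagonal $L\in C^1$ and $S$ such that
\[
|L|+r|\nabla L|+r|S|=o(r^{-\delta})\qquad\text{for some }\delta\in(0,1].
\]
\end{defi}

This includes $\kappa$-decaying media with $\kappa>1$ and $\kappa$-$C^1$-decaying
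media with $\kappa>0$.

\begin{genass}
$\La$ is admissible. Either $\Omega=\R^3$, or $\Omega$ is an exterior weak
Lipschitz domain with weak Lipschitz boundary parts $\Gamma_1,\Gamma_2$ and
interface, as in \cite[Section 2]{OP}.
\end{genass}

Passing to $\La_0^{1/2}u$, $\La_0^{-1}\La$ and $\sqrt{\eps_0\mu_0}\,\om$, we may
and do assume $\La_0=1$. We put $\sigma_0=(1+\delta)/2\le1$.

A \emph{test pair} is the restriction to $\Omega$ of a pair of
$C_c^\infty(\R^3)$ fields or functions whose $j$th member vanishes near
$\overline\Gamma_j$. Let $\cD$ be the closure of the vector test pairs under
$\|u\|+\|Mu\|$, and $\cH$ that of the scalar test pairs under
$\|w\|_{-1}+\|\nabla w\|$. Condition \eqref{bc} means $u\in\cD_{\rm loc}$, that
is, $\chi u\in\cD$ for all $\chi\in C_c^\infty(\R^3)$. Bounded Lipschitz functions
$\chi$ preserve $\cD$, and $|[M,\chi]u|\le|\nabla\chi||u|$. For radial $\chi$,
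\[
[M,\chi]=\chi'\,\Xi,\qquad \Xi=\begin{pmatrix}0&-\xi\times\\ \xi\times&0\end{pmatrix}.
\]
The matrix $\Xi$ is symmetric with eigenvalues $0,\pm1$.

The operator $M$ with domain $\cD$ is skew-adjoint \cite[Section 4]{OP}. Let $\cN$
be its kernel and $\cN^\perp$ the orthogonal complement in $\Lt$. Then
$\cM=i\La^{-1}M$ is self-adjoint for $\scp uv_\La=\scp{\La u}v$. Let $\Pi$ be the
projection onto $\cN$ that is orthogonal for this product, and $Q=1-\Pi$. For
$\im\om>0$ we have $\cL_\om=i(\cM-\om)^{-1}\La^{-1}$ and
\begin{equation}\label{split}
\cL_\om f=(i\om)^{-1}\Pi\La^{-1}f+\cL_\om f^\perp,\qquad
f^\perp:=f-\La\Pi\La^{-1}f\in\cN^\perp.
\end{equation}
The \emph{vacuum} is the case $\Omega=\R^3$, $\La=1$; there we write
$\cD_0,\cN_0,\Pi_0$. Also, $\phi_\om=e^{i\om r}/(4\pi r)$.

To distinguish distances below and above the wavelength, we use for $0<h\le1$ the
norms
\[
\|u\|_{a,b}=\big\|\min\{\rho,1/h\}^a\max\{1,h\rho\}^b\,u\big\|.
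\]
They increase with $a$ and $b$, and $\|u\|_{a,a}=\|u\|_a$. Whenever a frequency is
present, $h=|\om|$. Let $1_h$ be the indicator function of $\{h\rho\le1\}$ and
$1_h^c=1-1_h$. For $d\ge0$,
\begin{equation}\label{cut}
\|1_hu\|_{a,b}=\|1_hu\|_a,\qquad
\|1_h^cu\|_{a-d,b}\le h^d\|u\|_{a,b},\qquad
\|1_h^cu\|_{a-d}\le h^d\|u\|_a.
\end{equation}

\begin{lem}\label{two}
The following hold uniformly in $h$.
\begin{enumerate}
\item[(i)] An operator bounded on $\Lt_a$ and on $\Lt_b$ is bounded for
$\|\cdot\|_{a,b}$.
\item[(ii)] If $b\ge0$ and $|\im z|\ge h$, then
$h\|(\cM-z)^{-1}f\|_{0,b}\le c\|f\|_{0,b}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The weight is the maximum (if $a\le b$) or the minimum (if $a\ge b$) of
$\rho^a$ and $h^{b-a}\rho^b$. So the norm is uniformly equivalent to that of the
intersection, or of the sum, of the two weighted spaces.

(ii) Let $u=(\cM-z)^{-1}f$ and $w=\min\{(C+h\rho)^b,n\}$. Since
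$|\nabla w|\le bhw/C$, self-adjointness gives
$h\|wu\|\le c\|(\cM-z)wu\|\le c\|wf\|+cbC^{-1}h\|wu\|$. Fix $C$ large and let
$n\to\infty$.
\end{proof}

\begin{lem}\label{kern}
\begin{enumerate}
\item[(i)] $\Pi_0$ is bounded on $\Lt_s(\R^3)$ for $|s|<3/2$.
\item[(ii)] Let $\gamma>0$. A kernel bounded by $|x-y|^{\gamma-3}$ maps $\Lt_a$
boundedly to $\Lt_b$ if $a>\gamma-3/2$, $b<3/2-\gamma$ and $b\le a-\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
The entries of $\Pi_0$ are products of Riesz transforms, so (i) is Stein's
theorem on power weights \cite{St}. For (ii), cf.\ \cite{Mc}, use the shells
$2^j\le\rho<2^{j+1}$. The block between shells $j$ and $k$ has $\Lt$-norm at most
$c\,2^{\gamma\max\{j,k\}-3|j-k|/2}$, by Young's inequality if $|j-k|\le1$ and by
the Hilbert--Schmidt bound otherwise. With the weights inserted, these norms decay
geometrically in $|j-k|$, and Schur's test applies.
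\end{proof}

\section{The Static Problem $\om=0$}\label{static}

Besides the skew-adjointness of $M$, we need only the following facts about the
boundary. They are the Maxwell and Poincar\'e estimates, the Helmholtz
decomposition and the compactly supported substitutes for the Dirichlet--Neumann
fields from \cite[Section 3]{OP}, all taken for $\eps=\mu=1$. For $\Omega=\R^3$
they follow from Hardy's inequality, with no fields $\sB_\ell$.

\begin{pro}[\cite{OP}]\label{known}
\begin{enumerate}
\item[(i)] $\|u\|_{-1}\le c\|Mu\|$ for all $u\in\cD\cap\cN^\perp$.
\item[(ii)] $\|w\|_{-1}\le c\|\nabla w\|$ for all $w\in\cH$, and
$\cN=\nabla\cH\dotplus\operatorname{span}\{\sB_\ell\}$ with finitely many linearly
independent fields $\sB_\ell$ of bounded support.
\end{enumerate}
\end{pro}

\subsection{Weighted Helmholtz and Maxwell Estimates}

\begin{lem}\label{decay}
Let $0\le s<3/2$, $u\in\cD$, $g\in\Lt_s$ and $\La u-g\in\cN^\perp$. Suppose that
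$Mu=0$, or that $s<1/2$ and $Mu\in\Lt_{s+1}$. Then
$\|u\|_s\le c\,(\|u\|+\|g\|_s+\|Mu\|_{s+1})$.
\end{lem}

\begin{proof}
Choose $R$ so large that $\{r\ge R\}\subset\Omega$ and that
$P=\Pi_01_{\{r>R\}}(\La-1)$ has norm at most $1/2$ on $\Lt$ and on $\Lt_s$. Let
$\eta$ be smooth, zero for $r\le R$ and one for large $r$. Put $q=\La u-g$ and
$v=\eta u$, extended by zero. Since $\La v=\eta q+\eta g$,
\begin{equation}\label{neu}
(1+P)v=\Pi_0(\eta g)+\Pi_0(\eta q)+(1-\Pi_0)v.
\end{equation}
It suffices to bound the right side in $\Lt_s$, because the Neumann series for
$(1+P)^{-1}$ converges in both spaces. Lemma \ref{kern}(i) covers the first term.

The space $\cN$ contains $\nabla C_c^\infty(\Omega)^2$, $(\nabla\eta,0)$ and
$(0,\nabla\eta)$. Hence $\dv(\eta q)=\nabla\eta\cdot q$ has compact support and
integral zero. Thus $\Pi_0(\eta q)=-\nabla\phi_0*(\nabla\eta\cdot q)$ is
$O(r^{-3})$, and its $\Lt_s$-norm is at most $c\|q\|$.

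Finally, $(1-\Pi_0)v=-M\phi_0*Mv$ with $Mv=\eta Mu+[M,\eta]u$. If $s<1/2$, apply
Lemma \ref{kern}(ii) with $\gamma=1$. If $Mu=0$, then $Mv$ is solenoidal with
compact support. It therefore has integral zero, and we again obtain $O(r^{-3})$,
with $\Lt_s$-norm at most $c\|u\|$.
\end{proof}

\begin{theo}\label{hardy}
\begin{enumerate}
\item[(i)] $\Pi$ and $Q$ are bounded on $\Lt_s$ for $|s|<3/2$.
\item[(ii)] $\|Qu\|_{-1}\le c\|Mu\|$ for all $u\in\cD$.
\item[(iii)] If $0\le s<3/2$ and $f\in\Lt_s$, then $Qf$ lies in the domain of
$|\cM|^{-s}$, and $\||\cM|^{-s}Qf\|\le c\|f\|_s$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) For $s\ge0$ apply Lemma \ref{decay} to $u=\Pi f$, $g=\La f$. For $s<0$ the
operators extend by duality.

(ii) Let $u_1$ be the $\Lt$-orthogonal projection of $u$ onto $\cN^\perp$. Then
$Qu=Qu_1$ and $Mu=Mu_1$, so (i) and Proposition \ref{known}(i) apply.

(iii) Let first $s\le1$. By the Heinz--Kato inequality \cite{Ka}, (ii) and the
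boundedness of $Q$ imply $\|\rho^{-s}Qu\|\le c\||\cM|^su\|$. Therefore
$|\scp{Qf}u_\La|\le c\|f\|_s\||\cM|^su\|$ on the domain of $|\cM|^s$, which is the
assertion. Now let $1<s<3/2$. The field $u=\cM^{-1}Qf\in\cD$ satisfies
$\|u\|\le c\|f\|_1$, $\La u\in\cN^\perp$ and, by (i), $\|Mu\|_s\le c\|f\|_s$.
Lemma \ref{decay} gives $\|u\|_{s-1}\le c\|f\|_s$. Apply the case $s-1$ to $u=Qu$.
\end{proof}

Let $s,-t\in[0,3/2)$ and let $m$ be a Borel function on $\R\setminus\{0\}$.
Defining $\scp{m(\cM)Qf}{g}_\La$ by the spectral integral and using (iii) for $f$
and $g$, we get
\begin{equation}\label{calc}
\|m(\cM)Qf\|_t\le c\sup_{\lambda\ne0}\big(|\lambda|^{s-t}|m(\lambda)|\big)\,\|f\|_s.
\end{equation}
In particular, for $j=-1,0,1$ the following operators $\cL^{(j)}$ are bounded from
$\Lt_s$ to $\Lt_t$ if $s-t\ge j+1$:
\begin{equation}\label{coef}
\cL^{(-1)}=-i\Pi\La^{-1},\qquad \cL^{(0)}=i\cM^{-1}Q\La^{-1},\qquad
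\cL^{(1)}=i\cM^{-2}Q\La^{-1}.
\end{equation}

\subsection{Static Solutions}

We write $\dv_\Gamma f=g$ if $\scp f{\nabla w}=-\scp gw$ for all $w\in\cH$ of
bounded support. This is the weak form of $\dv f=g$ together with $n\cdot F=0$ on
$\Gamma_2$ and $n\cdot G=0$ on $\Gamma_1$.

\begin{defi}
A \emph{static solution} with data $(f,g,\zeta)$ is a field
$u\in\Lt_{-1}\cap\cD_{\rm loc}$ with
\[
Mu=f,\qquad \dv_\Gamma\La u=g,\qquad \scp{\La u}{\sB_\ell}=\zeta_\ell
\quad\text{for all }\ell.
\]
\end{defi}

\begin{lem}\label{pot}
\begin{enumerate}
\item[(i)] For $0\le a\le1$ and $\varphi\in\Lt_a$ we have
$\Pi\varphi=\nabla w+\sum c_\ell\sB_\ell$ with $w\in\cH$ and
$\|w\|_{a-1}+\|\nabla w\|_a+\sum|c_\ell|\le c\|\varphi\|_a$.
\item[(ii)] Static solutions are unique.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Proposition \ref{known}(ii) gives the decomposition and bounds $c_\ell$ and
$\|w\|_{-1}$. Theorem \ref{hardy}(i) bounds $\|\nabla w\|_a$. Along almost every
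ray $w$ tends to zero, so the one-dimensional Hardy inequality bounds
$\|w\|_{a-1}$.

(ii) Let $u$ have zero data and let $\varphi\in\Lt_1$. By (i) and Theorem
\ref{hardy}, $\varphi=\nabla w+\sum c_\ell\sB_\ell+\cM v$ with $w\in\cH\cap\Lt$,
$v\in\cD$ and $\nabla w,\cM v\in\Lt_1$. Let $\chi_R=\chi(\cdot/R)$, where
$\chi\in C_c^\infty$ is one near the origin. Then
$\nabla(\chi_Rw)+\sum c_\ell\sB_\ell+\cM(\chi_Rv)$ is orthogonal to $\La u$ and
tends to $\varphi$ in $\Lt_1$. Hence $u=0$.
\end{proof}

\section{The Time-Harmonic Problem $\om\ne0$}\label{harmonic}

We use the solution concept of \cite{OP19,OP}.

\begin{defi}
For real $\om\ne0$, a \emph{radiating solution} is a solution
$u\in\Lt_{<-1/2}\cap\cD_{\rm loc}$ of \eqref{max} with $(1+\Xi)u\in\Lt_{>-1/2}$.
\end{defi}

Let $0<\theta\le1/2$. Cutting $L$ off inside a large ball and adding the
difference to $S$, we can arrange that $L\in C^1(\R^3)$, that $\La=1+L+S$ on all
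of $\Omega$, and that
\begin{equation}\label{small}
|L|+\rho|\nabla L|\le\theta\rho^{-\delta},\qquad S=o(\rho^{-1-\delta}).
\end{equation}

\begin{lem}\label{whole}
Let $\theta$ be sufficiently small, depending only on $\delta$. Let
$1/2<\sigma\le\sigma_0$, $p=(2\sigma-1)/4$, $\im\om>0$ and $h=|\om|\le1$. If
$v\in\Lt(\R^3)$ solves $(M+i\om(1+L))v=f\in\Lt_\sigma$, then
\begin{equation}\label{apriori}
h\|v\|_{0,-\sigma}\le c\|f\|_{0,\sigma},\qquad
\|(1+\Xi)v\|_{(p-1)/2}\le C(h)\|f\|_\sigma.
\end{equation}
\end{lem}

\begin{proof}
In this proof $\La=\operatorname{diag}(\eps,\mu)$ stands for $1+L$. By
\eqref{split}, Theorem \ref{hardy}(i) and Lemma \ref{two}(i) we may assume
$\dv f=0$. Then $\dv\La v=0$. Now $(1-\Pi_0)v\in H^1$, and the potential of
$\Pi_0v$ solves an elliptic equation with Lipschitz coefficients and right side in
$\Lt$. Hence $v\in H^1_{\rm loc}$. Also $v\in\Lt_\sigma$ by Lemma \ref{two}(ii).
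This justifies the computations below.

Write $v=(E,H)$, $\beta=\im\om$, $e=\frac12\La v\cdot\bar v$ and
$\mathsf T_{jk}=e\,\delta_{jk}-\re\big(E_j(\eps\bar E)_k+H_j(\mu\bar H)_k\big)$.
The equations and $\dv\La v=0$ give the balance laws of energy and momentum,
\begin{align}
\dv\re(E\times\bar H)&=2\beta e+\re(f\cdot\bar v),\label{en}\\
\sum_k\partial_k\mathsf T_{jk}
&=\tfrac12(\partial_jL)v\cdot\bar v
+\re\big(\eps\bar E\times\rot E+\mu\bar H\times\rot H\big)_j\notag\\
&=\tfrac12(\partial_jL)v\cdot\bar v
+\re\big(2\beta\,\eps E\times\mu\bar H+\eps\bar E\times G-\mu\bar H\times F\big)_j.
\label{mo}
\end{align}
Integrating \eqref{en} yields
\begin{equation}\label{abs}
\beta\|v\|^2\le c\int|f||v|.
\end{equation}
Let $\alpha(r)$ be smooth, increasing and concave, with $\alpha(0)=0$ and
$\alpha=O(r^\sigma)$, so that $0\le\alpha'\le\alpha/r$. We have
$2\xi\cdot\re(E\times\bar H)=\Xi v\cdot\bar v$ and
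\[
\sum_{j,k}\mathsf T_{jk}\,\partial_k(\alpha\xi_j)=\frac{\alpha'}2|v|^2
+\Big(\frac\alpha r-\alpha'\Big)\big(|\xi\cdot E|^2+|\xi\cdot H|^2\big)
+O\Big(\frac\alpha r|L||v|^2\Big).
\]
Test \eqref{mo} with $\alpha\xi_j$ and \eqref{en} with $\alpha$. By \eqref{small}
we obtain, with an absolute constant $c$,
\begin{equation}\label{mult}
\int\Big(\frac{\alpha'}2|v|^2+\beta\alpha\,\Xi v\cdot\bar v\Big)\le cI,\qquad
\int\Big(\frac{\alpha'}2\,\Xi v\cdot\bar v+\beta\alpha|v|^2\Big)\le cI,
\end{equation}
where $I=\int\alpha|f||v|+\theta\int(\alpha/r+\beta\alpha)\rho^{-\delta}|v|^2$.

First take $\alpha=1-(1+hr)^{1-2\sigma}$. Then $\alpha\le1$ and
$\alpha/r\le h/(1+hr)$, while $\rho^{-\delta}\le2(1+hr)^{-\delta}$. The first
inequality in \eqref{mult} and \eqref{abs} give
\[
(2\sigma-1)\,h\|v\|_{0,-\sigma}^2
\le c\|f\|_{0,\sigma}\|v\|_{0,-\sigma}+c\,\theta h\|v\|_{0,-\sigma_0}^2,
\]
and, from the multiplier with exponent $\sigma_0$,
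\[
\delta h\|v\|_{0,-\sigma_0}^2
\le c\|f\|_{0,\sigma}\|v\|_{0,-\sigma}+c\,\theta h\|v\|_{0,-\sigma_0}^2.
\]
If $c\theta\le\delta/2$, these combine to the first estimate in \eqref{apriori}.

Next take $\alpha=(1+r)^p-1$ and add the inequalities \eqref{mult}. Since
$|(1+\Xi)v|^2\le2(1+\Xi)v\cdot\bar v$, we get $\|(1+\Xi)v\|_{(p-1)/2}^2\le cI$.
From $\sigma=\frac12+2p$, $4p\le\delta$ and \eqref{abs} we see that
$I\le c(\|f\|_\sigma^2+\|v\|_{-1/2-p}^2)$. The first estimate, with exponent
$\frac12+p$, completes the proof.
\end{proof}

From now on $\theta$, $L$ and $S$ are fixed.

\begin{pro}\label{unif}
There is $\tilde\om\in(0,1]$ such that for all $1/2<\sigma\le\sigma_0$,
$f\in\Lt_\sigma(\Omega)$, $\im\om>0$ and $|\om|\le\tilde\om$, both estimates
\eqref{apriori} hold with $u=\cL_\om f$ in place of $v$.
\end{pro}

\begin{proof}
As before we may assume $f\in\cN^\perp$, so that $u=Qu$. Let $\chi$ be a cut-off
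with $\chi=1$ for $hr\le1$, $\chi=0$ for $hr\ge2$ and $|\nabla\chi|\le h$. Theorem
\ref{hardy}, applied to $u=Q\chi u+Q(1-\chi)u$, gives
\begin{equation}\label{near}
\|u\|_{-1}\le c\|M(\chi u)\|+c\|(1-\chi)u\|_{-1}\le cX,\qquad
X:=\|f\|+h\|u\|_{0,-\sigma_0}.
\end{equation}
Given $\vartheta>0$, choose a radial Lipschitz function $0\le\eta\le1$, zero on a
ball containing $\R^3\setminus\Omega$ and one for large $r$, with
\[
\rho|\eta'|+\rho^{1+\delta}|S|\eta\le\vartheta.
\]
A function that rises slowly and linearly in $\log\rho$, starting far out, will do.
Then
\[
(M+i\om(1+L))(\eta u)=\eta f+g\ \text{ in }\R^3,\qquad g=\eta'\,\Xi u-i\om\eta Su.
\]
If $h\rho\le1$ on the support of $1-\eta$, then \eqref{near} yields
$\|g\|_{0,\sigma_0}\le c\vartheta X$ and $\|(1-\eta)u\|\le c_\eta X$. Apply Lemma
\ref{whole} separately to the source $\eta f$, with exponent $\sigma$, and to the
source $g$, with exponent $\sigma_0$. This gives
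\[
h\|u\|_{0,-\sigma_0}\le c_\sigma\|f\|_{0,\sigma}+(c\vartheta+c_\eta h)X,
\]
where $c$ is independent of $\sigma$ and $\eta$. Fix $\vartheta$, and then
$\tilde\om$, so that the bracket is at most $1/2$. Then $X\le c\|f\|_{0,\sigma}$,
and hence $\|g\|_{0,\sigma}+\|(1-\eta)u\|\le c\|f\|_{0,\sigma}$. Another
application of Lemma \ref{whole} to $\eta u$ proves both estimates.
\end{proof}

\begin{theo}\label{lap}
Let $\om$ be real with $0<|\om|\le\tilde\om$. For every $f\in\Lt_{>1/2}$ there is
exactly one radiating solution, denoted by $\cL_\om f$. If $\om_n\to\om$ with
$\im\om_n>0$ and $|\om_n|=|\om|$, then $\cL_{\om_n}f\to\cL_\om f$ weakly in
$\Lt_t$ for all $t<-1/2$.
\end{theo}

\begin{proof}
By Proposition \ref{unif}, $u_n=\cL_{\om_n}f$ and $Mu_n$ are bounded in every
$\Lt_t$ with $t<-1/2$, and $(1+\Xi)u_n$ is bounded in some $\Lt_\tau$ with
$\tau>-1/2$. So every weak limit point is a radiating solution, and only
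uniqueness remains to be shown.

If $u,v\in\cD_{\rm loc}$ solve \eqref{max} for real $\om$ with sources $f,g$,
skew-adjointness gives
\begin{equation}\label{green}
\scp{\chi f}v+\scp{\chi u}g=-\scp{\chi'\,\Xi u}v
\end{equation}
for all radial Lipschitz $\chi$ of compact support. Let $u$ be radiating with
$f=0$. Taking $v=u$ we find $\int\psi(r)\,\Xi u\cdot\bar u=0$ for every bounded
$\psi$ of bounded support. As $|u|^2+2\,\Xi u\cdot\bar u\le|(1+\Xi)u|^2$, it follows
that $u\in\Lt_\tau$ for some $\tau>-1/2$. Now let $g\in\Lt$ have bounded support
and let $v\in\Lt_{-1-\tau}$ be a radiating solution with source $g$. Use cut-offs
$\chi(r/R)$ in \eqref{green} and let $R\to\infty$. The right side tends to zero,
so $\scp ug=0$. Hence $u=0$.
\end{proof}

\section{Low Frequency Asymptotics $\om\to0$}\label{low}

By Theorem \ref{lap} and weak lower semicontinuity, it suffices to prove
\eqref{exp} for non-real $\om$. In the next two subsections we therefore assume
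$\im\om>0$ and $h=|\om|\le\tilde\om$, where $\tilde\om$ is chosen to serve for the
vacuum as well.

\subsection{The Neumann Series}

\begin{pro}\label{neumann}
Let $s,-t\in(1/2,3/2)$, $n\in\{1,2\}$ and $n\le s-t\le n+1$. With the operators
\eqref{coef},
\[
\Big\|\cL_\om f-\sum_{j=-1}^{n-1}\om^j\cL^{(j)}f\Big\|_t\le c\,h^{s-t-1}\|f\|_s.
\]
\end{pro}

\begin{proof}
The operator on the left is $i\,m(\cM)Q\La^{-1}$ with
$m(\lambda)=(\om/\lambda)^n(\lambda-\om)^{-1}$. Put
$\varphi(\lambda)=h^2\lambda^2(\lambda+ih)^{-4}$, so that
$|\varphi(\om)|\ge1/16$, and split $m=m_1+m_2$ with
\[
m_1(\lambda)=\frac{(\om/\lambda)^n-\varphi(\lambda)^2/\varphi(\om)^2}{\lambda-\om},
\qquad m_2(\lambda)=\frac{\varphi(\lambda)^2}{\varphi(\om)^2(\lambda-\om)}.
\]
The numerator of $m_1$ is holomorphic and uniformly bounded on the disc
$|\lambda-\om|\le h/2$, and it vanishes at the centre. Together with the direct
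estimate outside this disc, this gives for real $\lambda$
\[
|m_1(\lambda)|\le c\,h^{-1}\min\{|h/\lambda|^n,|h/\lambda|^{n+1}\}
\le c\,h^{s-t-1}|\lambda|^{t-s}.
\]
So \eqref{calc} disposes of $m_1$. For $m_2$ we claim that
\begin{equation}\label{phi}
\|\varphi(\cM)f\|_{0,a}+\|\bar\varphi(\cM)f\|_{0,a}\le c\,h^a\|f\|_a
\qquad(0<a<3/2).
\end{equation}
Both terms are treated alike. We have $\varphi=z^2(1-iz)^2$ with
$z=h/(\lambda+ih)$. By Lemma \ref{two}(ii), $\varphi(\cM)$ is therefore uniformly
bounded for $\|\cdot\|_{0,b}$, for each $b\ge0$. By \eqref{cut} this proves
\eqref{phi} for $1_h^cf$. Next let $a<a_1<3/2$. Since $\varphi(0)=0$ and
$|\varphi(\lambda)|\le|h/\lambda|^{a_1}$, we have, using \eqref{calc},
\[
\|\varphi(\cM)1_hf\|_{0,b}\le c\|f\|,\qquad
\|\varphi(\cM)1_hf\|\le c\,h^{a_1}\|f\|_{a_1}.
\]
Interpolation of weighted $\Lt$-spaces \cite{StW} with parameter $a/a_1$ and
$b=a/(1-a/a_1)$ proves \eqref{phi} for $1_hf$.

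Now Proposition \ref{unif} with $\sigma=\min\{s,-t,\sigma_0\}$ gives
\[
|\scp{m_2(\cM)Qf}g_\La|
\le c\,h^{-1}\|\varphi(\cM)f\|_{0,\sigma}\|\bar\varphi(\cM)g\|_{0,\sigma}
\le c\,h^{s-t-1}\|f\|_s\|g\|_{-t}.\qedhere
\]
\end{proof}

\subsection{Terms of Higher Order}

In this subsection $\La$ is $\kappa$-decaying with $\kappa>1$, and
$1/2<\sigma\le\min\{\sigma_0,\kappa/2\}$. We put
\[
K(\om)=i\om\cL_\om,\qquad K(0)=\Pi\La^{-1},\qquad T(\om)=K_0(\om)-\Pi_0,
\]
where $K_0$ is the operator $K$ of the vacuum. Comparing $K$ with $K_0$ through an
ordinary cut-off would cost a factor $1/\om$, caused by the commutator with $M$.
We therefore correct the cut-off.

Fix a smooth $\eta$ vanishing near $\R^3\setminus\Omega$ such that $1-\eta$ has
compact support in an open ball $U$. Call an $\Lt$-bounded operator $P$
\emph{localized} if $P=1_UP1_U$.

\begin{lem}\label{inter}
There are operators $J,\tilde J:\Lt(\R^3)\to\Lt(\Omega)$ such that $J-\eta$ and
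$\tilde J-\eta$ are localized, $J\cD_0\subset\cD$, and $MJ=\tilde JM$ on $\cD_0$.
\end{lem}

\begin{proof}
For a field $E\in\Lt(U)$ let $w_E\in H^1(U)$ be the function of mean zero with
$E-\nabla w_E\perp\nabla H^1(U)$. If $\rot E\in\Lt(U)$, the classical Maxwell
estimate in a ball gives $\|E-\nabla w_E\|_{\Lt(U)}\le c\|\rot E\|_{\Lt(U)}$. Hence
$E-\nabla w_E=P\rot E$ for some bounded operator $P$ on $\Lt(U)$. Set
\[
JE=\eta E+w_E\nabla\eta,\qquad \tilde JE=\eta E+\nabla\eta\times PE.
\]
Then $JE$ vanishes near the boundary, and
$\rot JE=\eta\rot E+\nabla\eta\times(E-\nabla w_E)=\tilde J\rot E$. Let both
operators act componentwise on pairs.
\end{proof}

Define $W=\La J-\tilde J$ and $Y=J^*-W^*K(0)$, with adjoints taken in $\Lt$. Up to
a localized operator, $W$ is multiplication by $\eta(\La-1)=O(\rho^{-\kappa})$.

\begin{lem}\label{ident}
There is a linear operator $Z$, independent of $\om$, such that all $Zf$ are
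supported in a fixed ball, $\|Zf\|\le c\|1_Uf^\perp\|$, and
\begin{equation}\label{vodev}
K=A-KB,\qquad A(\om)=K(0)+JT(\om)Y+i\om Z,\qquad B(\om)=WT(\om)Y+i\om\La Z.
\end{equation}
\end{lem}

\begin{proof}
Since $\cN^\perp$ is the closure of the range of $M$, Lemma \ref{inter} gives
$J\cN_0\subset\cN$ and $\tilde J\cN_0^\perp\subset\cN^\perp$. By duality,
$J^*\cN^\perp\subset\cN_0^\perp$ and $\tilde J^*\cN\subset\cN_0$.

Let $f\in\Lt$ and $q=(1-\tilde JJ^*)f^\perp\in\cN^\perp$. The operator in brackets
is localized. By Theorem \ref{hardy}(iii), $v=\cL^{(0)}q\in\cD$ solves $Mv=q$, and
$\|v\|\le c\|1_Uf^\perp\|$. On the simply connected set
$\R^3\setminus\overline U$ we can write $v=\nabla\psi$. Fix a smooth $\eta_1$,
zero near $\overline U$ and one for large $r$. Normalize $\psi$ to have mean zero
on a spherical shell outside $\overline U$ containing the support of
$\nabla\eta_1$. Then $Zf:=v-\nabla(\eta_1\psi)\in\cD$ has the stated properties by
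Poincar\'e's inequality, and $MZf=q$. Thus
\[
f=\La K(0)f+\tilde JJ^*f^\perp+MZf.
\]
We apply $K=K(\om)$ to the three terms. The first gives $K(0)f$, and the third
gives $i\om(1-K\La)Zf$. For the second, the relation
$(M+i\om\La)J=\tilde J(M+i\om)+i\om W$ implies $K\tilde J=(J-KW)K_0$. Moreover,
\[
Yf=J^*f^\perp+\tilde J^*K(0)f\in\cN_0^\perp+\cN_0.
\]
Since $T=K_0$ on $\cN_0^\perp$ and $T=0$ on $\cN_0$, we get
$K_0J^*f^\perp=TYf$. So the second term gives $(J-KW)TYf$.
\end{proof}

From $M^2=\Delta-\nabla\dv$ one finds
$K_0(\om)f=-(\om^2+i\om M+\nabla\dv)(\phi_\om*f)$, and $\om=0$ gives $\Pi_0$.
Hence $T(\om)$ is the convolution with the locally integrable kernel
\begin{equation}\label{k}
k(\om,x)=r^{-3}\Big((e^{i\om r}-1)\,p_0(\xi)
+e^{i\om r}\big(\om r\,p_1(\xi)+\om^2r^2p_2(\xi)\big)\Big)
=\sum_{l\ge1}\om^lk_l(x),
\end{equation}
with polynomial matrices $p_0,p_1$ and $p_2\ne0$. We have $|k_l|\le cr^{l-3}$ and,
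for each $\gamma>0$,
\begin{equation}\label{kest}
|k|\le c\,(hr^{-2}+h^2r^{-1}),\qquad
\Big|k-\sum_{1\le l<\gamma}\om^lk_l\Big|\le c\,h^\gamma r^{\gamma-3}
\quad\text{if }hr\le4.
\end{equation}
Let $T_l$ be the convolution with $k_l$, and $T_0=0$.

\begin{lem}\label{free}
$\|Tf\|_{-\sigma}\le ch\|f\|_\sigma$, and
$\|Tf\|_{a,-\sigma}\le c\|f\|_{a,\sigma}$ for $|a|<3/2$.
\end{lem}

\begin{proof}
The first bound follows from Proposition \ref{neumann} for the vacuum, with $n=1$.
For $a=0$ the second follows from Proposition \ref{unif}. For general $a$ we split
the kernel into blocks. If $h\rho>1$ at both $x$ and $y$, the exponent $a$
contributes the same constant factor to both norms, so the case $a=0$ applies.

If $h\rho\le2$ at both points, choose $0<\gamma\le1$ with $a>\gamma-3/2$. By
\eqref{kest} and Lemma \ref{kern}(ii) the block is $O(h^\gamma)$ from $\Lt_a$ to
$\Lt_{a-\gamma}$, hence $O(1)$ on $\Lt_a$.

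If $h\rho(x)\le1$ and $h\rho(y)>2$, then $|k(\om,x-y)|\le ch^2/\rho(y)$. The
weighted kernel is at most $c\,h^3(h\rho(x))^a(h\rho(y))^{-1-\sigma}$. Its
Hilbert--Schmidt norm is $O(1)$, since $a>-3/2$ and $\sigma>1/2$. The remaining
block is handled in the same way, with $-a$ in place of $a$.
\end{proof}

We now keep track of the weights of the individual Taylor coefficients. Fix
$\gamma>0$. Let $\cE(a,b)$ be the space of families of fields, on $\Omega$ or on
$\R^3$, of the form
\[
u(\om)=\sum_{0\le j<\gamma}\om^j1_hu_j+u_*(\om),\qquad\text{with norm}\quad
\sum_j\|u_j\|_{a-j}+\sup_\om h^{-\gamma}\|u_*(\om)\|_{a-\gamma,b}<\infty.
\]
The $u_j$ are unique, being the Taylor coefficients of $u$ on every bounded set.
These spaces decrease as $a$ or $b$ increases.

\begin{lem}\label{fam}
Let $a'\le a\le a'+\kappa$, $a'<3/2$ and $a>\gamma-3/2$. Then
$A:\cE(a,\sigma)\to\cE(a',-\sigma)$ and $B:\cE(a,\sigma)\to\cE(a,\sigma)$ are
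bounded.
\end{lem}

\begin{proof}
\emph{Step 1.} Suppose that operators $P=P(\om)$ and $P_l$, $0\le l<\gamma$,
satisfy for all real $j\in[0,\gamma]$
\begin{align}
\|Pf\|_{a_2-j,b_2}&\le c\|f\|_{a_1-j,b_1},\label{c1}\\
\|P_lf\|_{a_2-j-l}&\le c\|f\|_{a_1-j}&&\text{if }j+l\le\gamma,\label{c2}\\
\Big\|1_h\Big(P-\sum_{l<\gamma-j}\om^lP_l\Big)1_hf\Big\|_{a_2-\gamma}
&\le c\,h^{\gamma-j}\|f\|_{a_1-j}&&\text{if }j<\gamma.\label{c3}
\end{align}
Then $P:\cE(a_1,b_1)\to\cE(a_2,b_2)$ is bounded. Indeed, $Pu$ is the sum of
$\sum_{j+l<\gamma}\om^{j+l}1_hP_lu_j$ and
\[
Pu_*+\sum_j\om^j\Big[1_h^cP1_hu_j
+1_h\Big(P-\sum_{l<\gamma-j}\om^lP_l\Big)1_hu_j
-\sum_{l<\gamma-j}\om^l1_hP_l1_h^cu_j\Big].
\]
The coefficients are controlled by \eqref{c2}. Each of the four remainder terms is
$O(h^\gamma)$ in $\|\cdot\|_{a_2-\gamma,b_2}$. For the first two use \eqref{c1}
and \eqref{cut}, and for the third use \eqref{c3}. For the last use \eqref{c2} with
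$\gamma-l$ in place of $j$, and
$\|1_h^cu_j\|_{a_1-\gamma+l}\le h^{\gamma-j-l}\|u_j\|_{a_1-j}$.

\emph{Step 2.} Multiplication by $\om$ preserves every $\cE(a_1,b_1)$: take
$P_1=1$ and all other $P_l=0$. If $P$ does not depend on $\om$, take $P_0=P$ and
all other $P_l=0$; then \eqref{c3} is trivial. In this way $\La$, $J$ and $J^*$
preserve every $\cE(a_1,b_1)$, while $W$ and $W^*$ map it to
$\cE(a_1+\kappa,b_1+\kappa)$.

For each $j\in[0,\gamma]$ the interval $[a'-j,a-j]$ meets $(-3/2,3/2)$. Hence
Theorem \ref{hardy}(i) and Lemma \ref{two}(i) show that $K(0)$ maps
$\cE(a,\sigma)$ to $\cE(a',\sigma)$. As $a\le a'+\kappa$, it follows that $Y$
preserves $\cE(a,\sigma)$. So does $Z$, extended by continuity, by these bounds
for $K(0)$ and the estimate in Lemma \ref{ident}.

Finally, $T$ maps $\cE(a,\sigma)$ to $\cE(a',-\sigma)$. Here \eqref{c1} follows
from Lemma \ref{free} and the same remark on intervals. Conditions \eqref{c2} and
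\eqref{c3} follow from \eqref{kest} and Lemma \ref{kern}(ii), applied with the
exponents $l$ and $\gamma-j$. In both cases the three hypotheses of that lemma
follow from $a>\gamma-3/2$, $a'<3/2$ and $a'\le a$, respectively. Composing these
maps and using $\kappa-\sigma\ge\sigma$ proves the assertion.
\end{proof}

\subsection{Main Results}

\begin{theo}\label{main}
Let $\La$ be admissible. Put $\nu_*=\kappa+2$ if $\La$ is $\kappa$-decaying with
$\kappa>1$, and $\nu_*=2$ otherwise. Let $s,-t>1/2$ and
\[
0<\nu\le s-t-1,\qquad \nu<\min\{s+\tfrac12,\ \tfrac12-t,\ \nu_*\}.
\]
Then there are bounded operators $\cL^{(j)}:\Lt_s\to\Lt_t$ such that
\[
\Big\|\cL_\om f-\sum_{-1\le j<\nu}\om^j\cL^{(j)}f\Big\|_t\le c\,|\om|^\nu\|f\|_s
\]
for all $f\in\Lt_s$ and all $\om$ with $\im\om\ge0$, $0<|\om|\le\tilde\om$. Neither
$\tilde\om$ nor the $\cL^{(j)}$ depend on $s,t,\nu$. For $j\le1$ the coefficients
are given by \eqref{coef}.
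\end{theo}

\begin{proof}
Let first $\nu<2$. The hypotheses allow us to decrease $s$ and $-t$ to numbers in
$(1/2,3/2)$ with sum $\nu+1$. Then Proposition \ref{neumann} applies with
$n=\lceil\nu\rceil$.

Otherwise $\La$ is $\kappa$-decaying with $\kappa>1$. Put $\gamma=\nu+1$ and
$\sigma=\min\{s,-t,\sigma_0,\kappa/2\}$. Let $a'=\min\{s,3/2-\epsilon\}$ and
$a=\min\{s,a'+\kappa\}$. For small $\epsilon>0$ the hypotheses give
$a>\gamma-3/2$ and $t\le a'-\gamma$. Iterating \eqref{vodev} $n\ge\gamma$ times,
we obtain
\[
Kf=u+K(-B)^nf,\qquad u=\sum_{m=0}^{n-1}A(-B)^mf.
\]
By Lemma \ref{free}, $B$ has norm $O(h)$ on $\Lt_\sigma$. By Proposition
\ref{unif}, $K$ is uniformly bounded from $\Lt_\sigma$ to $\Lt_{-\sigma}$. Thus
$\|K(-B)^nf\|_t\le ch^\gamma\|f\|_s$.

Since $a,\sigma\le s$, \eqref{cut} shows that the constant family $f=1_hf+1_h^cf$
has norm at most $2\|f\|_s$ in $\cE(a,\sigma)$. By Lemma \ref{fam}, $u$ has norm
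at most $c\|f\|_s$ in $\cE(a',-\sigma)$. As $t\le\min\{a'-\gamma,-\sigma\}$, this
gives $\|u_j\|_t\le c\|f\|_s$ and
\[
\Big\|u-\sum_{j<\gamma}\om^ju_j\Big\|_t
\le\|u_*\|_{a'-\gamma,-\sigma}+\sum_{j<\gamma}h^j\|1_h^cu_j\|_{a'-\gamma}
\le c\,h^\gamma\|f\|_s.
\]
Divide by $i\om$ and set $\cL^{(j)}f=-iu_{j+1}$. The assertions on the coefficients
follow from the uniqueness of asymptotic expansions.
\end{proof}

The proof shows that, for $\kappa>1$, the operator $i\cL^{(j)}$ is the coefficient
of $\om^{j+1}$ in the formal series $A(1+B)^{-1}$, with $T$ replaced by
$\sum\om^lT_l$. We next deduce the stronger form of the main theorem of \cite{OP}.

\begin{theo}\label{limit}
Let $\La$ be admissible and $s>1/2$. Let $\om_n\to0$ with $\im\om_n\ge0$ and
$0<|\om_n|\le\tilde\om$. Suppose that
\[
f_n\to f\quad\text{and}\quad(i\om_n)^{-1}\dv_\Gamma f_n\to g\quad\text{in }\Lt_s,
\qquad (i\om_n)^{-1}\scp{f_n}{\sB_\ell}\to\zeta_\ell\quad\text{for all }\ell.
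\]
Then there is a unique static solution $u$ with data $(f,g,\zeta)$. For
$u_n=\cL_{\om_n}f_n$ and every $t<-1/2$,
\[
\|u_n-u\|_t+\|M(u_n-u)\|_t+\|\dv_\Gamma\La(u_n-u)\|_s\to0.
\]
\end{theo}

\begin{proof}
Let $v_n=(i\om_n)^{-1}\Pi\La^{-1}f_n$. Theorem \ref{main} with small $\nu$ shows
$u_n-v_n\to\cL^{(0)}f$ in $\Lt_t$. Put $a=\max\{1-s,0\}<1/2$. For
$\varphi\in\Lt_a$, Lemma \ref{pot}(i) and a cut-off of $w$ give
\[
\scp{v_n}\varphi_\La=(i\om_n)^{-1}\scp{f_n}{\Pi\varphi}
=(i\om_n)^{-1}\Big(-\scp{\dv_\Gamma f_n}w+\sum\bar c_\ell\scp{f_n}{\sB_\ell}\Big),
\]
with $\|w\|_{-s}+\sum|c_\ell|\le c\|\varphi\|_a$. Hence $(v_n)$ is a Cauchy
sequence in $\Lt_{-a}$, and $u_n$ converges to some $u$ in every $\Lt_t$,
$t<-1/2$. Next, $Mu_n=f_n-i\om_n\La u_n\to f$ in $\Lt_t$. Since $Mu_n$ is
orthogonal to all elements of $\cN$ with bounded support, we also have
$\dv_\Gamma\La u_n=(i\om_n)^{-1}\dv_\Gamma f_n\to g$ and
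$\scp{\La u_n}{\sB_\ell}\to\zeta_\ell$. Thus $u$ is a static solution, unique by
Lemma \ref{pot}(ii).
\end{proof}

The restrictions in these theorems are needed even without an obstacle.

\begin{theo}\label{sharp}
Let $\Omega=\R^3$ and $\mu=1$.
\begin{enumerate}
\item[(i)] There are a smooth scalar $\eps\ge1/2$ with
$|\eps-1|+|\nabla\eps|=O(1/r)$ and a solenoidal $f\in C_c^\infty$ such that
\eqref{max} has no solution in $\Lt_{<-1/2}$ for any of the frequencies $\om=1/n$,
$n=1,2,\dots$ This medium is both $1$-decaying and $0$-$C^1$-decaying.
\item[(ii)] In the vacuum, no expansion \eqref{exp} holds with
$\nu>\min\{s-t-1,\ s+\frac12,\ \frac12-t\}$.
\item[(iii)] For every $\kappa>0$ there is a smooth scalar $\eps\ge1$, with
$\nabla^j(\eps-1)=O(r^{-\kappa-j})$ for all $j\ge0$, for which no expansion
\eqref{exp} holds with $\nu>\kappa+2$, whatever $s$ and $t$ are.
\end{enumerate}
\end{theo}

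The three examples are constructed in the Appendix.

\appendix
\section{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of (i)]
We use oscillations of Wigner--von Neumann type, tuned to infinitely many
frequencies as in the constructions of Naboko and Simon, see \cite{Si}. Let $\eps$
be radial and equal to one for $r\le1$. For $\om=1/n$ let $y_n$ solve
\[
y''=(2r^{-2}-\om^2\eps)\,y,\qquad y(r)=\frac{\sin\om r}{\om r}-\cos\om r
\quad\text{for }r\le1.
\]
Then $E=r^{-1}y_n\,e_3\times\xi$ and $H=-(i\om)^{-1}\rot E$ form a smooth solution
$v_n$ of \eqref{max} with $f=0$, and $y_n>0$ on $(0,1]$. Write $y_n=a\sin\theta$,
$y_n'=\om a\cos\theta$ with $a>0$. Then $|v_n|\le C_na/r$ for $r\ge1$, and
\begin{equation}\label{pruefer}
\theta'=\om+q\sin^2\theta,\qquad(\log a)'=-\tfrac12q\sin2\theta,\qquad
q=\om(\eps-1)-\frac2{\om r^2}.
\end{equation}

Choose a sequence $n_k\le k$ in which every positive integer occurs infinitely
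often. Let $R_1=1$, and suppose that $\eps$ is defined up to $R_k\ge k$. Put
$\om=1/n_k$. On $[R_k,R_{k+1}]$ set
\[
\eps=1+\frac{\psi(r)\sin2\theta}{2r},
\]
where $\psi\in C_c^\infty(R_k,R_{k+1})$, $0\le\psi\le1$, $|\psi'|\le2$, and
$\psi=1$ on $[R_k+1,R_{k+1}-1]$. Here $\theta$ solves the first equation in
\eqref{pruefer} with this expression for $\eps$ inserted, starting from the angle
of $y_{n_k}$ at $R_k$. By uniqueness, $\theta$ remains the angle of $y_{n_k}$.
Since $\om r^2\ge1$, we have $|\theta'|\le4$. Hence $|\eps-1|+|\eps'|\le c/r$,
uniformly in $k$.

Moreover $\theta'=\om+O(1/r)$, so that
$r^{-1}\cos4\theta=\big(\sin4\theta/(4\om r)\big)'+O(r^{-2})$. The second equation
in \eqref{pruefer} now gives $a(r)\le C_kr^{-\om/8}$ on $[R_k,R_{k+1}]$, with $C_k$
independent of $R_{k+1}$. Choose $R=R_{k+1}\ge2R_k+2$ so large that
$a\le R^{-\om/16}$ on $[R/2,R]$. This defines $\eps$ inductively.

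Let $f=(\varphi(r)\,e_3\times\xi,0)$ with $0\le\varphi\in C_c^\infty(0,1)$,
$\varphi\ne0$. Then $\scp f{v_n}>0$ for all $n$. Suppose that $u\in\Lt_{<-1/2}$
solves \eqref{max} for $\om=1/n$. Apply \eqref{green} with $\chi$ falling linearly
from one to zero on $[R/2,R]$, where $R=R_{k+1}$ and $n_k=n$. This gives
\[
|\scp f{v_n}|\le CR^{-1}\,R^{1/2+\om/32}\,R^{1/2-\om/16}\longrightarrow0
\]
along these $k$, a contradiction.
\end{proof}

For the other two parts we use imaginary frequencies $\om=i\tau$ and the finite
difference
\[
\mathsf d_\tau\Phi=\sum_{j=0}^n(-1)^j\binom nj\Phi\big((j+1)\tau\big),
\]
which annihilates polynomials of degree less than $n$. As before,
$K(\om)=i\om\cL_\om$.

\begin{proof}[Proof of (ii)]
Let $n\ge\nu+1$. An expansion \eqref{exp} implies that $\mathsf d_\tau K_0(i\,\cdot)$
has norm $O(\tau^{\nu+1})$ from $\Lt_s$ to $\Lt_t$. By \eqref{k} this operator is
the convolution with $\tau^3\tilde k(\tau x)$, where $\tilde k$ is real,
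independent of $\tau$ and continuous off the origin. It does not vanish
identically, because the term $-p_2e^{-r}/r$ dominates at infinity. So some entry
of $\tilde k$ is nonzero at some $x_0\ne0$.

Test this entry with the indicator functions of two balls of radius
$\epsilon/\tau$, with $\epsilon$ small, centred at $0$ and at $\pm x_0/\tau$. This
bounds the norm from below by $c\tau^{s-t}$. Replacing the ball at the origin by
the unit ball, first as target and then as source, gives the lower bounds
$c\tau^{s+3/2}$ and $c\tau^{3/2-t}$. Hence
$\nu+1\le\min\{s-t,\ s+\frac32,\ \frac32-t\}$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $f=(0,G)$ with $G=g\,e_3$, where $g\in C_c^\infty$ is real and radial with
integral one. For radial $\eps\ge1$ the field
$E_\eps=(-\Delta+\tau^2\eps)^{-1}\rot G$ is a radial multiple of $e_3\times\xi$,
hence solenoidal. Therefore
$\cL_{i\tau}f=\big(E_\eps,\tau^{-1}(\rot E_\eps-G)\big)$ and
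\[
\scp{K(i\tau)f}f=\|G\|^2-m_\eps(\tau),\qquad m_\eps(\tau):=\scp{E_\eps}{\rot G}.
\]
Fix $n>\kappa+3$. An expansion with $\nu>\kappa+2$ would imply
$\mathsf d_\tau m_\eps=o(\tau^{\kappa+3})$.

Let $\eps-1\ge0$ have compact support, and put $\eps_R=\eps+R^{-\kappa}\psi(r/R)$
with a fixed $0\le\psi\in C_c^\infty(1,2)$, $\psi\ne0$. Let $\tau=z/R$ with $z>0$
fixed and $R\to\infty$. The vacuum field $E_1$ is bounded uniformly in $\tau$, and
$R^2E_1(Rx)\to\nabla\phi_{iz}(x)\times e_3$ uniformly for $1\le r\le2$. Hardy's
inequality gives $\|(-\Delta+\tau^2\eps)^{-1}v\|\le c\tau^{-1}\|v\|_1$. So the
resolvent identity yields
\[
\|E_\eps-E_1\|=O(R^{-1}),\qquad
\|E_{\eps_R}-E_\eps\|\le R^{-\kappa}\|\psi(r/R)E_\eps\|=O(R^{-\kappa-1/2}).
\]
Both errors are $o(R^{-1/2})$. Since
$m_\eps-m_{\eps_R}=\tau^2R^{-\kappa}\scp{\psi(r/R)E_\eps}{E_{\eps_R}}$, we obtain
\[
R^{\kappa+3}(m_\eps-m_{\eps_R})(z/R)\longrightarrow
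\Phi(z):=\frac{z^2}{6\pi}\int_1^2\psi(r)\,\frac{(1+zr)^2}{r^2}\,e^{-2zr}\,dr.
\]
We have $0<\Phi((j+1)z)\le(j+1)^4e^{-2jz}\Phi(z)$. Hence we can fix a large $z$,
independent of $\eps$, with $4d:=\mathsf d_z\Phi>0$. For every sufficiently large
$R$, at least one of the media $\eps$ and $\eps_R$ then satisfies
\begin{equation}\label{low-bd}
|\mathsf d_{z/R}\,m|>d\,R^{-\kappa-3}.
\end{equation}

Start with $\eps=1$ and repeat this choice with radii $R_{k+1}\ge2R_k$. For fixed
$\tau$, the number $m_\eps(\tau)$ depends continuously on $\eps$ in the supremum
norm. If the radii grow fast enough, the limit medium
\[
\eps=1+\sum_kc_kR_k^{-\kappa}\psi(r/R_k),\qquad c_k\in\{0,1\},
\]
therefore satisfies \eqref{low-bd} for every $R=R_k$, with $d/2$ in place of $d$.
It has the required decay, and $\mathsf d_\tau m_\eps$ is not
$o(\tau^{\kappa+3})$.
\end{proof}

\end{document}
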